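\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the mean-field limit for stochastic differential games
with a major player and collectively acting minor agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad The aim of this paper is to give a short proof of
the convergence theorem of Buckdahn, Li and Peng for the zero-sum game between
a major player and a team of $N$ minor agents. We insert the limit controls
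into the Hamiltonian of the finite game and compute the gradient there. By
strong concavity-convexity, this one computation bounds the error in the
Hamiltonian and the error in the controls. A standard estimate for backward
stochastic differential equations then gives the rate of convergence in all
moments. We also recover the characterization of the limit controls as the only
saddle point of the limit game, and we correct two of the original estimates,
which fail in their literal form. No smallness of the coupling between the two
controls is needed, and the condition $\eps_N=O(N^{-3/4})$ on the minor agents'
drift can be relaxed to $O(N^{-1/2})$.

\section{Introduction}

In this paper we return to a 2-person zero-sum stochastic differential game
introduced by Buckdahn, Li and Peng \cite{BLP}. A major player faces $N$ minor
agents who share one cost, and the pay-off is the initial value of a backward
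stochastic differential equation (BSDE). The main result of \cite{BLP}, its
Theorem 4.1, gives a rate for the convergence of the value process as
$N\to\infty$. Theorems 4.2--4.4 there add that the saddle point controls
converge, and that their limit is the only saddle point of a game of mean-field
type. We give a self-contained proof of these results. All our references to
\cite{BLP} concern its arXiv version of August 2013.

Mean-field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e
and Caines \cite{HMC}. A major player was added by Huang \cite{H} in the
linear-quadratic case, and nonlinear models were studied by Nourian and Caines
\cite{NC} and by Carmona and Zhu \cite{CZ}. Cardaliaguet, Cirant and Porretta
\cite{CCP} proved convergence of the Nash system by inserting the solution of
the master equations into it. In these works the minor agents compete with each
other, whereas in \cite{BLP} they cooperate.

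The solution of zero-sum games in weak form through BSDEs is due to Hamad\`ene
and Lepeltier \cite{HL}. Particle limits of BSDEs were studied by Buckdahn,
Djehiche, Li and Peng \cite{BDLP}, by Lauri\`ere and Tangpi \cite{LT} and
recently by Gao, Hu and Wen \cite{GHW}. Possama\"i and Tangpi \cite{PT} obtained
rates for mean-field games from BSDE estimates, and Bouchard and Tan \cite{BT}
did so for control problems whose limit controls are adapted to the common
noise. For the present game we know of no proof other than that of \cite{BLP}.

Let us describe the model. The major player chooses $u$, the minor agents choose
$v^1,\dots,v^N$, and the states follow
\begin{align*}
dX^0_s&=d\tilde W^0_s+\frac1N\sum_{\ell=1}^N b_0(X^0_s,X^\ell_s,Z^0_s)\cdot u_s\,ds,\\
dX^j_s&=d\tilde W^j_s+\frac{\eps_N}N\sum_{\ell=1}^N b_1(X^0_s,X^\ell_s,Z^j_s)\cdot v^\ell_s\,ds,
\qquad 1\le j\le N,
\end{align*}
where $Z$ is the martingale integrand of the pay-off BSDE. A Girsanov
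transformation turns the states into Brownian motions and moves the drifts into
the driver of the BSDE. The theorems of \cite{BLP} are statements about this
transformed game, which we recall in Section 3.

As in \cite{BLP}, we bound the difference of the two drivers and then use the
stability of BSDEs. The simplification lies in the first step. In \cite{BLP} the
saddle point of the finite game is written in Stackelberg form, its growth and
Lipschitz constants are tracked in $N$, and the major control, the minor
controls and the Hamiltonian are compared with their limits in turn. We use
instead the following fact. If the gradient of a strongly concave-convex
function has size $r$ at some point, then this point is within $O(r)$ of the
saddle point, and the value there is within $O(r^2)$ of the saddle value. We
take the limit controls as this point. They are bounded uniformly in $N$, and
their first order conditions make the gradient small. So no uniform estimate for
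the feedback maps of the finite game is required. The fact itself is classical
in optimization: it combines Rockafellar's monotone operator of a saddle
function \cite{R} with Polyak's gradient inequality \cite{P}.

Two estimates in \cite{BLP} are false as printed, so no proof can give them
literally.
\begin{itemize}
\item Theorem 4.1\,i) of \cite{BLP} bounds the error in the value process by a
deterministic quantity, almost surely and at every time $s$. This is true at the
initial time, but not later (Remark \ref{rem1}). We prove the stated rate at the
initial time almost surely, and at all times in every conditional moment. We
also prove an almost sure bound at all times, in which the distance between the
population and its limit is measured at time $s$.
\item Theorem 4.2\,i) of \cite{BLP} needs an additional term for an agent who
does not start at the limit position (Remark \ref{rem2}).
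\end{itemize}
The other assertions of Theorems 4.1--4.4 of \cite{BLP} are proved as stated.

The paper is arranged as follows. Section 2 collects three elementary tools.
Section 3 presents the game with $N+1$ participants and its saddle point.
Section 4 introduces the limit game and proves the convergence; its central step
is Lemma \ref{key}. The proofs of the routine lemmas are in the Appendix.

\section{Preliminaries. Saddle points and the system without control}

\subsection{Approximate saddle points}

Let $U=\R^k$ and $V=\R^n$. We call a $C^1$ function $h$ on $U\times V$
\emph{$\lambda$-concave-convex} if, for all $u,u',v,v'$,
\begin{align*}
(D_uh(u,v)-D_uh(u',v))\cdot(u-u')&\le-\lambda|u-u'|^2,\\
(D_vh(u,v)-D_vh(u,v'))\cdot(v-v')&\ge\lambda|v-v'|^2 .
\end{align*}
We write $Dh=(D_uh,D_vh)$. Let $(E,\nu)$ be a probability space, let
$\lambda,L>0$, and let $h:E\times U\times V\to\R$ be measurable. Suppose that,
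for each $e\in E$, the function $h(e,\cdot,\cdot)$ is $\lambda$-concave-convex,
its gradient is $L$-Lipschitz, and $|h(e,0,0)|+|Dh(e,0,0)|\le L$. For $w=(u,v)$
in the Hilbert space $U\times L^2(\nu;V)$ put
\[
\cH(w)=\int h(e,u,v(e))\,\nu(de),\qquad
A(w)=\Big(-\int D_uh(e,u,v(e))\,\nu(de),\ D_vh(\cdot,u,v(\cdot))\Big).
\]

\begin{lemma}\label{saddle}
The map $A$ has exactly one zero $w^*=(u^*,v^*)$. For every $w=(u,v)$,
\begin{gather}
\cH(u,v^*)+\tfrac\lambda2|u-u^*|^2\le\cH(w^*)\le
\cH(u^*,v)-\tfrac\lambda2\|v-v^*\|^2,\label{sa}\\
\|w-w^*\|\le\tfrac1\lambda\|A(w)\|,\qquad
|\cH(w)-\cH(w^*)|\le\tfrac1{2\lambda}\|A(w)\|^2,\label{sb}\\
|v(e)-v^*(e)|\le\tfrac1\lambda|D_vh(e,u^*,v(e))|\quad\nu\text{-a.e.}\label{sc}
\end{gather}
In particular $w^*$ is the saddle point of $\cH$, and $|u^*|$, $\|v^*\|_\infty$
and $|\cH(w^*)|$ are bounded in terms of $\lambda$ and $L$ only.
\end{lemma}

The proof is in Appendix 1.

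\subsection{The forward system}

Fix $0\le t<T$ and independent real Brownian motions $W^j$, $j\ge0$. For
$N\ge0$ let $\mathbb F^N=(\F^N_s)_{s\in[0,T]}$ be the augmented filtration of
$W^{(N)}=(W^0,\dots,W^N)$. Thus $\mathbb F^0$ is the filtration of $W^0$. Given
real numbers $\ov x,x_0,x_1,\dots$, we set, for $s\in[t,T]$,
\[
X^j_s=x_j+W^j_s-W^j_t\quad(j\ge0),\qquad
\ov X^j_s=\ov x+W^j_s-W^j_t\quad(j\ge1).
\]
Let $\mu_s$ be the law of $\ov X^1_s$, let $\mu^N_s$ be the empirical measure of
$X^1_s,\dots,X^N_s$, and write $\langle\mu,g\rangle=\int g\,d\mu$. We use the
Wasserstein distance $d^N_s$ and the rate $\delta_N$ of \cite{BLP}:
\[
d^N_s=\sup_{\mathrm{Lip}(g)\le1}\langle\mu^N_s-\mu_s,g\rangle,\qquad
\delta_N=\Big(\frac1N+\frac1N\sum_{\ell=1}^N|x_\ell-\ov x|^2\Big)^{1/2}.
\]
Since $d^N_t=\frac1N\sum_{\ell}|x_\ell-\ov x|$, we have
\begin{equation}\label{dt}
N^{-1/2}+d^N_t\le\sqrt2\,\delta_N .
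\end{equation}

\begin{lemma}\label{lln}
Let $g:\Omega\times\R\to\R$ be $\F^0_T\otimes\mathcal B(\R)$-measurable, bounded
by $K$ and $K$-Lipschitz in the real variable. Then, for $t\le s\le r\le T$ and
$m\ge1$,
\[
E\big[|\langle\mu^N_r-\mu_r,g\rangle|^{2m}\,\big|\,\F^N_s\vee\F^0_T\big]
\le C_mK^{2m}(N^{-1/2}+d^N_s)^{2m},
\]
where $C_m$ depends only on $m$.
\end{lemma}

The proof is in Appendix 2.

\subsection{Backward stochastic differential equations}

Solutions $(Y,Z)$ of BSDEs are always taken in $\mathcal S^2\times L^2$: $Y$ is
continuous and adapted, $Z$ is progressively measurable, and
$E[\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds]<\infty$. We quote two classical results.
Let $g(s,y,z)$ be a progressively measurable driver, uniformly Lipschitz in
$(y,z)$, with $g(\cdot,0,0)$ bounded, and let $\zeta$ be a bounded terminal
value.
\begin{itemize}
\item \emph{Well-posedness} \cite{PP}. The BSDE
$Y_s=\zeta+\int_s^Tg(r,Y_r,Z_r)dr-\int_s^TZ_r\,dW^{(N)}_r$ has a unique solution.
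\item \emph{Comparison} \cite[Theorem 2.2]{EPQ}. Let
$Y'_s=\zeta'+\int_s^T\phi'_rdr-\int_s^TZ'_r\,dW^{(N)}_r$ with $\zeta'$ and $\phi'$
bounded. If $\zeta\le\zeta'$ and $g(s,Y'_s,Z'_s)\le\phi'_s$, then $Y\le Y'$. If
moreover $Y_t=Y'_t$ a.s., then $g(s,Y'_s,Z'_s)=\phi'_s$, $ds\,dP$-a.e. The same
holds with all inequalities reversed.
\end{itemize}

The next lemma is a form of the usual $L^p$ estimate, see \cite{BDHPS}. Since we
need its constant not to depend on $N$, we prove it in Appendix 2.

\begin{lemma}\label{apriori}
Let $(y,z)\in\mathcal S^2\times L^2$ satisfy
$y_s=\zeta+\int_s^T\phi_rdr-\int_s^Tz_r\,dW^{(N)}_r$, where
$|\phi|\le K(|y|+|z|+R)$ and where $\zeta$ and the process $R\ge0$ are bounded.
Put $\Gamma_s=|\zeta|^2+\int_s^TR_r^2dr$. Then, for $m\ge2$ and $s\in[t,T]$,
\[
E\Big[\sup_{r\in[s,T]}|y_r|^{2m}+\Big(\int_s^T|z_r|^2dr\Big)^m\,\Big|\,\F^N_s\Big]
\le C_mE[\Gamma_s^m\,|\,\F^N_s],
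\]
where $C_m$ depends only on $m$, $K$ and $T$.
\end{lemma}

\section{The stochastic differential game with N+1 participants}

The data are $f=f(x_0,x,y,z_0,z,u,v):\R^5\times U\times V\to\R$,
$b_0:\R^3\to U$, $b_1:\R^3\to V$, $\Phi:\R^2\to\R$, and numbers $\eps_N>0$.

\medskip
\noindent{\bf Assumptions.}
1) For some $\lambda>0$, $f$ is $\lambda$-concave-convex in $(u,v)$. It is
Lipschitz in its first five variables, uniformly in $(u,v)$. The gradient
$Df=(D_uf,D_vf)$ is Lipschitz in all variables. Both $f$ and $Df$ are bounded on
$\R^5\times\{(0,0)\}$.

\noindent 2) The functions $\beta_i(x_0,x,z):=b_i(x_0,x,z)z$, $i=0,1$, are
bounded and Lipschitz.

\noindent 3) $\Phi$ is bounded and Lipschitz.

\begin{remark}
These conditions are implied by those of \cite{BLP}. There it is also assumed
that $D_vf$ does not depend on $z$, and that the Lipschitz constants of $D_uf$ in
$v$ and of $D_vf$ in $u$ are smaller than $\lambda$. We use neither condition.
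\end{remark}

Write $\eta=(x_0,y,z_0)$ and
\[
F(\eta,x,z,u,v)=f(x_0,x,y,z_0,z,u,v)+\beta_0(x_0,x,z_0)\cdot u .
\]
The function $F$ is $\lambda$-concave-convex in $(u,v)$, and $DF$ is Lipschitz.
Moreover,
\begin{equation}\label{P}
\text{as long as $(u,v)$ stays bounded, $F$ and $DF$ are bounded and Lipschitz
in all variables.}
\end{equation}
For $\xi=(\eta,(x_\ell,z_\ell)_{1\le\ell\le N})$ the Hamiltonian of the game is
\[
H_N(\xi,u,v)=\frac1N\sum_{\ell=1}^N\big[F(\eta,x_\ell,z_\ell,u,v_\ell)
+p_\ell(\xi)\cdot v_\ell\big],\qquad
p_\ell(\xi)=\eps_N\sum_{i=1}^N\beta_1(x_0,x_\ell,z_i).
\]
The admissible controls are the bounded $\mathbb F^N$-progressively measurable
processes $u$ and $v=(v^1,\dots,v^N)$ with values in $U$ and $V^N$. Given such
controls, let $Y^{u,v}$ be the first component of the solution of the Lipschitz
BSDE
\[
Y_s=\langle\mu^N_T,\Phi(X^0_T,\cdot)\rangle
+\int_s^TH_N\big((X^0_r,Y_r,Z^0_r),(X^\ell_r,Z^\ell_r)_{1\le\ell\le N},u_r,v_r\big)dr
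-\int_s^TZ_r\,dW^{(N)}_r .
\]
The major player maximizes $Y^{u,v}_t$ and the minor agents minimize it.

For fixed $\xi$, the function $H_N(\xi,\cdot,\cdot)$ is the functional $\cH$ of
Lemma \ref{saddle}, with $\nu$ uniform on $E=\{1,\dots,N\}$ and
\begin{equation}\label{hN}
h(\ell,u,v)=F(\eta,x_\ell,z_\ell,u,v)+p_\ell(\xi)\cdot v .
\end{equation}
Let $(\ov u^N(\xi),\ov v^{(N)}(\xi))$ be its saddle point and $\ov H_N(\xi)$ its
saddle value.

\begin{lemma}\label{regN}
For each fixed $N$, the maps $\ov u^N$, $\ov v^{(N)}$ and $\ov H_N$ are bounded
and Lipschitz.
\end{lemma}

The proof is in Appendix 3. The constants may depend on $N$, since the lemma
serves only for well-posedness. It gives a unique solution
$(\ov Y^N,\ov Z^{(N)})$, with $\ov Z^{(N)}=(\ov Z^{0,N},\dots,\ov Z^{N,N})$, of
\begin{equation}\label{BSDEN}
\ov Y^N_s=\langle\mu^N_T,\Phi(X^0_T,\cdot)\rangle+\int_s^T\ov H_N(\Xi^N_r)\,dr
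-\int_s^T\ov Z^{(N)}_rdW^{(N)}_r,
\end{equation}
where $\Theta^N_s=(X^0_s,\ov Y^N_s,\ov Z^{0,N}_s)$ and
$\Xi^N_s=(\Theta^N_s,(X^\ell_s,\ov Z^{\ell,N}_s)_{1\le\ell\le N})$. It also shows
that the controls $\ov u^N_s=\ov u^N(\Xi^N_s)$ and
$\ov v^{(N)}_s=(\ov v^{\ell,N}_s)_{1\le\ell\le N}=\ov v^{(N)}(\Xi^N_s)$ are
admissible.

\begin{proposition}
For all admissible $(u,v)$ we have
$Y^{u,\ov v^{(N)}}\le\ov Y^N=Y^{\ov u^N,\ov v^{(N)}}\le Y^{\ov u^N,v}$.
\end{proposition}

\begin{proof}
By \eqref{sa},
$H_N(\Xi^N_s,u_s,\ov v^{(N)}_s)\le\ov H_N(\Xi^N_s)\le H_N(\Xi^N_s,\ov u^N_s,v_s)$,
with equalities for $(u,v)=(\ov u^N,\ov v^{(N)})$. Apply the comparison theorem.
\end{proof}

\section{The limit game}

From now on $C$ and $C_m$ denote constants which do not depend on $N$, $t$, $s$
or the initial positions.

\subsection{The limit backward stochastic differential equation}

Put $F_0(\eta,x,u,v)=F(\eta,x,0,u,v)$. Let $\ov v(\eta,x,u)$ be the minimizer of
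the strongly convex function $F_0(\eta,x,u,\cdot)$. The limit Hamiltonian is
\begin{equation}\label{Hbar}
\ov H(s,\eta)=\sup_{u\in U}\int F_0\big(\eta,x,u,\ov v(\eta,x,u)\big)\,\mu_s(dx).
\end{equation}
In \cite{BLP} the integral is written as a conditional expectation given $W^0$.
The two forms agree because $\ov X^1$ is independent of $W^0$.

\begin{lemma}\label{reg}
The map $\ov v$ is Lipschitz and $|\ov v(\eta,x,u)|\le C(1+|u|)$. The supremum in
\eqref{Hbar} is attained at a unique point $\ov u=\ov u(s,\eta)$. The maps $\ov u$
and $\ov H$ are bounded, continuous, and Lipschitz in $\eta$ uniformly in $s$.
Finally,
\begin{gather}
\int D_uF_0\big(\eta,x,\ov u,\ov v(\eta,x,\ov u)\big)\,\mu_s(dx)=0,\label{foc}\\
\int F_0\big(\eta,x,u,\ov v(\eta,x,\ov u)\big)\,\mu_s(dx)
\le\ov H(s,\eta)-\tfrac\lambda2|u-\ov u|^2,\qquad u\in U.\label{gap}
\end{gather}
\end{lemma}

The proof is in Appendix 3. By this lemma the BSDE
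\begin{equation}\label{BSDE}
\ov Y_s=\langle\mu_T,\Phi(X^0_T,\cdot)\rangle+\int_s^T\ov H(r,\Theta_r)\,dr
-\int_s^T\ov Z^0_r\,dW^0_r,\qquad\Theta_s=(X^0_s,\ov Y_s,\ov Z^0_s),
\end{equation}
has a unique $\mathbb F^0$-adapted solution, and the processes
\[
\ov u_s=\ov u(s,\Theta_s),\qquad
\ov v^j_s=\ov v(\Theta_s,\ov X^j_s,\ov u_s),\qquad
\hat v^j_s=\ov v(\Theta_s,X^j_s,\ov u_s)
\]
are bounded by $C$. The last two use the same feedback, started from $\ov x$ and
from $x_j$ respectively.

\subsection{The convergence to the limit game}

Write
\[
\Delta Y=\ov Y^N-\ov Y,\qquad
\Delta Z=(\ov Z^{0,N}-\ov Z^0,\ov Z^{1,N},\dots,\ov Z^{N,N}).
\]
Here is the main result.

\begin{theorem}\label{main}
Let Assumptions 1)--3) hold and let $\eps_N=O(N^{-3/4})$. Then, for all $N\ge1$,
$m\ge1$ and $s\in[t,T]$, almost surely,
\begin{align*}
{\rm i)}\quad&|\ov Y^N_s-\ov Y_s|\le C(N^{-1/2}+d^N_s),\quad
\text{and in particular}\quad|\ov Y^N_t-\ov Y_t|\le C\delta_N;\\
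{\rm ii)}\quad&E\Big[\sup_{r\in[s,T]}|\ov Y^N_r-\ov Y_r|^{2m}
+\Big(\int_s^T\Big(|\ov Z^{0,N}_r-\ov Z^0_r|^2
+\sum_{\ell=1}^N|\ov Z^{\ell,N}_r|^2\Big)dr\Big)^m\,\Big|\,\F^0_s\Big]
\le C_m\delta_N^{2m}.
\end{align*}
Hence, if $\frac1N\sum_{\ell=1}^N|x_\ell-\ov x|^2\to0$, then
$\sup_s|\Delta Y_s|^2+\int_t^T|\Delta Z_s|^2ds\to0$ in every $L^m$.
\end{theorem}

\begin{remark}\label{rem1}
In \cite{BLP} the bound $|\ov Y^N_s-\ov Y_s|\le C\delta_N$ is stated for all $s$.
To see that it fails for $s>t$, take $k=n=1$, $f=\frac12(v^2-u^2)$, $b_0=b_1=0$,
$\Phi(x_0,x)=\sin x$ and $x_\ell=\ov x=0$. Then $\ov H_N=\ov H=0$, $\ov Y=0$ and
\[
\ov Y^N_s=e^{-(T-s)/2}\,\frac1N\sum_{\ell=1}^N\sin X^\ell_s .
\]
For $s>t$ the essential supremum of this variable is $e^{-(T-s)/2}$ for every
$N$, while $\delta_N=N^{-1/2}$. The proof in \cite{BLP} takes $|\Delta Y_s|^2$ out
of a conditional expectation given $\F^0_s$, for which it is not measurable. With
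the conditional expectation restored, the estimate is contained in ii).
\end{remark}

The proof rests on one lemma. Define
\[
G_s(x)=(F_0,D_uF_0)\big(\Theta_s,x,\ov u_s,\ov v(\Theta_s,x,\ov u_s)\big),\qquad
R_s=|\langle\mu^N_s-\mu_s,G_s\rangle| .
\]
The random function $G_s$ is $\F^0_s$-measurable. By \eqref{P} and Lemma
\ref{reg} it is bounded and Lipschitz in $x$, with deterministic constants. So
Lemma \ref{lln} applies to its components.

\begin{lemma}\label{key}
Under the assumptions of Theorem \ref{main}, with
$\rho_s=|\Delta Y_s|+|\Delta Z_s|+R_s$,
\[
|\ov H_N(\Xi^N_s)-\ov H(s,\Theta_s)|+|\ov u^N_s-\ov u_s|
+\max_{1\le j\le N}|\ov v^{j,N}_s-\hat v^j_s|\le C\rho_s .
\]
\end{lemma}

\begin{proof}
Fix $(s,\omega)$ and put $p^*=\max_\ell|p_\ell(\Xi^N_s)|$. As $\beta_1$ is bounded
and Lipschitz and vanishes at $z=0$, we have
$|\beta_1(x_0,x,z)|\le C\min(|z|,|z|^{1/2})$. H\"older's inequality gives
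\begin{equation}\label{p}
p^*\le C\eps_NN^{1/2}|\Delta Z_s|\le C|\Delta Z_s|,\qquad
p^*\le C\eps_NN^{3/4}|\Delta Z_s|^{1/2}\le C|\Delta Z_s|^{1/2}.
\end{equation}
Let $\cH$ and $A$ be associated with \eqref{hN} at $\xi=\Xi^N_s$. We evaluate them
at the point
\[
w=(\ov u_s,\hat v^1_s,\dots,\hat v^N_s),
\]
whose entries are bounded by $C$.

Suppose first that $(\Theta^N_s,\ov Z^{\ell,N}_s,p_\ell)$ is replaced by
$(\Theta_s,0,0)$ in \eqref{hN}. Then the second component of $A(w)$ vanishes, by
the definition of $\hat v^\ell_s$. The value $\cH(w)$ and the negative of the first
component of $A(w)$ form the vector $\langle\mu^N_s,G_s\rangle$. This vector is at
distance $R_s$ from $\langle\mu_s,G_s\rangle$, which equals
$(\ov H(s,\Theta_s),0)$ by \eqref{Hbar} and \eqref{foc}.

By \eqref{P}, the replacement changes the value and the gradient of each
$h(\ell,\cdot,\cdot)$ at $(\ov u_s,\hat v^\ell_s)$ by at most
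$C(|\Delta Y_s|+|\Delta Z_s|+p^*)$. So, for the true $\cH$ and $A$, the first bound
in \eqref{p} yields
\begin{equation}\label{res}
|\cH(w)-\ov H(s,\Theta_s)|+\|A(w)\|\le C\rho_s .
\end{equation}
We also have
\begin{equation}\label{res2}
\|A(w)\|^2\le C\rho_s .
\end{equation}
For $\rho_s\le1$ this follows from \eqref{res}. For $\rho_s>1$ it follows from
$\|A(w)\|\le C+p^*$, which holds by \eqref{P}, and from the second bound in
\eqref{p}.

Now \eqref{sb} gives $|\ov H_N(\Xi^N_s)-\cH(w)|\le C\rho_s$ and
$|\ov u^N_s-\ov u_s|\le C\rho_s$. With \eqref{res}, this settles the first two terms
of the lemma. For the third, \eqref{sc} gives
\[
\lambda|\ov v^{j,N}_s-\hat v^j_s|
\le|D_vF(\Theta^N_s,X^j_s,\ov Z^{j,N}_s,\ov u^N_s,\hat v^j_s)|+p^*\le C\rho_s,
\]
because $D_vF$ is Lipschitz and vanishes at
$(\Theta_s,X^j_s,0,\ov u_s,\hat v^j_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Jensen's inequality we may assume $m\ge2$. Subtract \eqref{BSDE} from
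\eqref{BSDEN}. By Lemma \ref{key}, the pair $(\Delta Y,\Delta Z)$ satisfies the
hypotheses of Lemma \ref{apriori}, with
$\zeta=\langle\mu^N_T-\mu_T,\Phi(X^0_T,\cdot)\rangle$ and with $K$ independent of
$N$. Therefore
\begin{equation}\label{a}
E\Big[\sup_{r\in[s,T]}|\Delta Y_r|^{2m}+\Big(\int_s^T|\Delta Z_r|^2dr\Big)^m
\,\Big|\,\F^N_s\Big]\le C_mE[\Gamma^m_s\,|\,\F^N_s].
\end{equation}
H\"older's inequality and Lemma \ref{lln}, applied to $\Phi(X^0_T,\cdot)$ and to
$G_r$, give
\begin{equation}\label{b}
E[\Gamma_s^m\,|\,\F^N_s\vee\F^0_T]\le C_m(N^{-1/2}+d^N_s)^{2m}.
\end{equation}
Since $\Delta Y_s$ and $d^N_s$ are $\F^N_s$-measurable, \eqref{a}, \eqref{b} and
\eqref{dt} prove i). For ii), condition \eqref{a} on $\F^0_s$. We have
$\Gamma_s\le\Gamma_t$ and $\F^0_s\subset\F^N_t\vee\F^0_T$. So \eqref{b} at time $t$
and \eqref{dt} bound the right-hand side by $C_m\delta_N^{2m}$.
\end{proof}

The same lemma gives the convergence of the controls.

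\begin{theorem}\label{controls}
Under the assumptions of Theorem \ref{main}, for all $N\ge1$ and $m\ge1$,
\[
{\rm i)}\quad E\Big[\Big(\int_t^T\big(|\ov u^N_s-\ov u_s|
+\max_{1\le j\le N}|\ov v^{j,N}_s-\hat v^j_s|\big)^2ds\Big)^m\,\Big|\,\F^0_t\Big]
\le C_m\delta_N^{2m},
\]
and $|\hat v^j_s-\ov v^j_s|\le C|x_j-\ov x|$. Moreover, for every Lipschitz function
$\psi:V\to\R$,
\[
{\rm ii)}\quad E\Big[\Big(\int_t^T\Big|\frac1N\sum_{\ell=1}^N\psi(\ov v^{\ell,N}_s)
-E[\psi(\ov v^1_s)\,|\,\F^0_T]\Big|^2ds\Big)^m\,\Big|\,\F^0_t\Big]
\le C_{m,\psi}\,\delta_N^{2m}.
\]
\end{theorem}

\begin{proof}
The estimate i) follows from Lemma \ref{key}, Theorem \ref{main}\,ii) and
\eqref{b} at time $t$. The bound on $\hat v^j-\ov v^j$ is the Lipschitz property of
$\ov v$. By i), we may replace $\ov v^{\ell,N}_s$ by $\hat v^\ell_s$ in ii). The
difference then becomes $\langle\mu^N_s-\mu_s,g_s\rangle$ with
$g_s=\psi(\ov v(\Theta_s,\cdot,\ov u_s))$. Lemma \ref{lln}, with conditioning at time
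$t$, and \eqref{dt} complete the proof.
\end{proof}

\begin{remark}\label{rem2}
In \cite{BLP}, i) is stated for each $j$ with $\ov v^j$ in place of $\hat v^j$. This
follows from the above when $|x_j-\ov x|=O(\delta_N)$, but it is false in general.
Take $f=\frac12(v^2-u^2+\sin x\sin v)$ and $b_0=b_1=\Phi=0$. Then $\ov v=\ov v(x)$
solves $2v+\sin x\cos v=0$, so $\ov v(x+\pi)=-\ov v(x)$, and $\ov v(x)\ne0$ unless
$\sin x=0$. Let $x_1=\ov x+\pi$ and $x_\ell=\ov x$ for $\ell\ge2$. Then
$\delta_N\to0$, but $\ov v^{1,N}=-\ov v^1$ for every $N$.
\end{remark}

We now identify $(\ov u,\ov v^1)$ as the solution of the limit game. Its admissible
controls are the bounded processes $u$ and $v$, with values in $U$ and $V$, which
are progressively measurable for $\mathbb F^0$ and $\mathbb F^1$ respectively. Put
\[
g^{u,v}(s,y,z_0)=E\big[F_0\big((X^0_s,y,z_0),\ov X^1_s,u_s,v_s\big)\,\big|\,\F^0_T\big].
\]
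Integrating out $W^1$ gives a version of this driver which is
$\mathbb F^0$-progressively measurable, bounded, and Lipschitz in $(y,z_0)$. Let
$\ov Y^{u,v}$ solve the BSDE with driver $g^{u,v}$ and terminal value $\ov Y_T$, and
let $J(u,v)=\ov Y^{u,v}_t$.

\begin{theorem}\label{limit}
Under Assumptions 1)--3), for all admissible $(u,v)$,
\[
\ov Y^{u,\ov v^1}_s\le\ov Y_s=\ov Y^{\ov u,\ov v^1}_s\le\ov Y^{\ov u,v}_s,\qquad
s\in[t,T].
\]
Up to $ds\,dP$-null sets, $(\ov u,\ov v^1)$ is the only saddle point of $J$.
\end{theorem}

\begin{proof}
The variables $\Theta_s$, $u_s$ and $\ov u_s$ are $\F^0_T$-measurable, and
$\ov X^1_s$ is independent of $\F^0_T$. Hence
$g^{\ov u,\ov v^1}(s,\ov Y_s,\ov Z^0_s)=\ov H(s,\Theta_s)$. By \eqref{gap} and by the
strong convexity of $F_0$ in $v$,
\begin{align*}
g^{u,\ov v^1}(s,\ov Y_s,\ov Z^0_s)&\le\ov H(s,\Theta_s)-\tfrac\lambda2|u_s-\ov u_s|^2,\\
g^{\ov u,v}(s,\ov Y_s,\ov Z^0_s)&\ge\ov H(s,\Theta_s)
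+\tfrac\lambda2E\big[|v_s-\ov v^1_s|^2\,\big|\,\F^0_T\big].
\end{align*}
The comparison theorem gives the first assertion. Its strict part shows that
$J(u,\ov v^1)=\ov Y_t$ forces $u=\ov u$, and that $J(\ov u,v)=\ov Y_t$ forces
$v=\ov v^1$. If $(u',v')$ is any saddle point, then
\[
J(u',v')\le J(u',\ov v^1)\le\ov Y_t\le J(\ov u,v')\le J(u',v').
\]
So equality holds throughout, and $(u',v')=(\ov u,\ov v^1)$.
\end{proof}

The exponent $3/4$ was used only in the second bound of \eqref{p}, and it can be
improved. The following complement, which is not needed above, is proved in
Appendix 4.

\begin{proposition}\label{half}
Theorems \ref{main} and \ref{controls} remain true if $\eps_N=O(N^{-1/2})$.
\end{proposition}

\section{Appendix}

\subsection{Appendix 1}

\begin{proof}[Proof of Lemma \ref{saddle}]
Write $A=(A_1,A_2)$. Integrating the pointwise concavity and convexity
inequalities, we obtain for $w=(u,v)$ and $w'=(u',v')$
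\begin{equation}\label{cc}
\begin{aligned}
\cH(u',v)&\le\cH(w)-A_1(w)\cdot(u'-u)-\tfrac\lambda2|u'-u|^2,\\
\cH(u,v')&\ge\cH(w)+\langle A_2(w),v'-v\rangle+\tfrac\lambda2\|v'-v\|^2 .
\end{aligned}
\end{equation}
Hence
$\cH(u,v')-\cH(u',v)\ge\langle A(w),w'-w\rangle+\frac\lambda2\|w'-w\|^2$. Adding
the same inequality with $w$ and $w'$ exchanged, we find
\begin{equation}\label{mon}
\langle A(w')-A(w),w'-w\rangle\ge\lambda\|w'-w\|^2 .
\end{equation}
Since $A$ is $L$-Lipschitz, the map $w\mapsto w-\tau A(w)$ multiplies squared
distances by at most $1-2\tau\lambda+\tau^2L^2$. For small $\tau>0$ it is a
contraction (Zarantonello's argument \cite{Z}), so $A$ has a unique zero $w^*$.

Now \eqref{sa} is \eqref{cc} at $w^*$, and the first part of \eqref{sb} follows
from \eqref{mon}. For the second part, \eqref{sa}, \eqref{cc} and Young's
inequality give
\[
\cH(w)-\tfrac1{2\lambda}\|A_2(w)\|^2\le\cH(u,v^*)\le\cH(w^*)\le\cH(u^*,v)
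\le\cH(w)+\tfrac1{2\lambda}|A_1(w)|^2 .
\]
Inequality \eqref{sc} holds because $D_vh(e,u^*,\cdot)$ is $\lambda$-monotone and
vanishes at $v^*(e)$. The last assertion is \eqref{sb} and \eqref{sc} at $w=0$.
\end{proof}

\subsection{Appendix 2}

\begin{proof}[Proof of Lemma \ref{lln}]
Let $\tilde g$ be the convolution of $g$ with the centered Gaussian law of variance
$r-s$. It is $K$-Lipschitz and $\langle\mu_s,\tilde g\rangle=\langle\mu_r,g\rangle$,
so
\[
\langle\mu^N_r-\mu_r,g\rangle
=\frac1N\sum_{\ell=1}^N\big(g(X^\ell_r)-\tilde g(X^\ell_s)\big)
+\langle\mu^N_s-\mu_s,\tilde g\rangle .
\]
The last term is at most $Kd^N_s$ in absolute value. Given $\F^N_s\vee\F^0_T$, the
variables $g(X^\ell_r)$ are independent and bounded by $K$, with means
$\tilde g(X^\ell_s)$. By Hoeffding's inequality \cite{Ho}, the first term exceeds
$a$ in absolute value with conditional probability at most $2e^{-Na^2/(2K^2)}$. Its
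conditional moment of order $2m$ is therefore at most $C_mK^{2m}N^{-m}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{apriori}]
Let $\chi(y)=y^2$ and $a=2K+3K^2$. By Young's inequality,
\begin{equation}\label{ito}
\chi'(y)\phi-\tfrac12\chi''(y)|z|^2\le a\chi(y)-\tfrac12|z|^2+R^2 .
\end{equation}
Apply It\^o's formula to $e^{ar}\chi(y_r)$. The stochastic integral is a
martingale because $(y,z)\in\mathcal S^2\times L^2$. So, for every stopping time
$\tau$ with values in $[s,T]$,
\begin{equation}\label{energy}
|y_\tau|^2+E\Big[\int_\tau^T|z_r|^2dr\,\Big|\,\F^N_\tau\Big]
\le CE[\Gamma_s\,|\,\F^N_\tau],
\end{equation}
with $C$ depending only on $K$ and $T$. Doob's inequality gives
$E\sup_{r\ge s}|y_r|^{2m}\le C_mE\Gamma_s^m$.

For $z$ we use the Garsia--Neveu lemma \cite[VI.99]{DM}: if $Q$ is continuous,
adapted and nondecreasing with $Q_s=0$, and if
$E[Q_T-Q_\tau|\F^N_\tau]\le E[\Gamma|\F^N_\tau]$ for all $\tau$ and some
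$\Gamma\ge0$, then $EQ_T^m\le m^mE\Gamma^m$. It gives
$E(\int_s^T|z_r|^2dr)^m\le C_mE\Gamma_s^m$. To obtain the conditional statement,
apply both bounds to the equation on $[s,T]$ multiplied by $1_B$, for an arbitrary
$B\in\F^N_s$.
\end{proof}

\subsection{Appendix 3}

\begin{proof}[Proof of Lemma \ref{regN}]
Here the constants may depend on $N$. The $p_\ell$ are bounded and Lipschitz. So
Lemma \ref{saddle} applies with $L$ independent of $\xi$, and the saddle point and
the saddle value are bounded. Let $w'$ be the saddle point at $\xi'$, and let $\cH$
and $A$ belong to $\xi$. By \eqref{P},
\[
\|A(w')\|\le C_N\min(1,|\xi-\xi'|),\qquad
|\cH(w')-\ov H_N(\xi')|\le C_N|\xi-\xi'| .
\]
The Lipschitz bounds follow from \eqref{sb}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
By strong convexity, $\lambda|\ov v(\eta,x,u)-v|\le|D_vF_0(\eta,x,u,v)|$ for all
$v$. The choices $v=0$ and $v=\ov v(\eta',x',u')$ give the assertions on $\ov v$.

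Next apply Lemma \ref{saddle} with $\nu$ the standard Gaussian law on $E=\R$ and
\[
h(e,u,v)=F_0(\eta,\ov x+\sqrt{s-t}\,e,u,v).
\]
The constant $L$ does not depend on $(s,\eta)$. The equation $A(w^*)=0$ says that
$v^*(e)=\ov v(\eta,\ov x+\sqrt{s-t}\,e,u^*)$ and that \eqref{foc} holds with $u^*$
in place of $\ov u$. The integral in \eqref{Hbar} is at most $\cH(u,v^*)$, with
equality at $u=u^*$. So \eqref{sa} shows that $u^*$ is its only maximizer, that
$\ov H(s,\eta)=\cH(w^*)$, and that \eqref{gap} holds. In particular $\ov u$ and
$\ov H$ are bounded.

Finally let $\theta=(\sqrt{s-t},\eta)$, and let $w'$ be the saddle point for
another parameter $\theta'$. By \eqref{P}, passing from $\theta'$ to $\theta$
changes $h(e,\cdot,\cdot)$ and its gradient at $w'$ by at most
$C(1+|e|)|\theta-\theta'|$, and the gradient stays bounded. As in the preceding
proof, \eqref{sb} shows that $\ov u$ and $\ov H$ are Lipschitz in $\theta$.
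\end{proof}

\subsection{Appendix 4}

\begin{proof}[Proof of Proposition \ref{half}]
The first bound in \eqref{p} still holds. Hence so do \eqref{res} and the
estimates for the controls in Lemma \ref{key}. In place of \eqref{res2}, the same
two cases give $\|A(w)\|^2\le C(\rho_s+|\Delta Z_s|^2)$. So
$(y,z)=(\Delta Y,\Delta Z)$ solves a BSDE whose driver satisfies
\[
|\phi|\le K(|y|+|z|+|z|^2+R),
\]
with $K$ independent of $N$.

When $z_1=\dots=z_N=0$, all the $p_\ell$ vanish, and Lemma \ref{saddle} gives
$|\ov H_N|\le C$. Comparison with $(Y',Z')=(\pm C(1+T-s),0)$ bounds $\ov Y^N$
uniformly in $N$. Since $\ov Y$ is bounded too, we may assume $|y|\le K$.

We now use an exponential test function, as is usual for quadratic BSDEs \cite{K}.
Let $\chi(y)=\cosh((2K+2)y)-1$. Then $\frac12\chi''-K|\chi'|\ge1$. For $|y|\le K$
we also have $y^2\le\chi(y)\le Cy^2$ and $|\chi'(y)|\le C|y|$. Thus
\[
\chi'(y)\phi-\tfrac12\chi''(y)|z|^2\le-|z|^2+C|y|(|y|+|z|+R),
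\]
which gives \eqref{ito} for some $a$ depending only on $K$. So \eqref{energy} and
the conclusion of Lemma \ref{apriori} hold. The proofs of the two theorems are
otherwise unchanged.
\end{proof}

\end{document}
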